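% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\define\C{{\bold C}}
\define\R{{\bold R}}
\define\Z{{\bold Z}}
\define\T{{\Cal T}}

\topmatter
\title Phase of the torsion and Conway polynomial: short proofs\endtitle
\abstract
We give a short proof of the theorem of Farber and Turaev which expresses the phase of the torsion of an Euler structure through its characteristic class. The proof needs no theory of sign-refined torsion: it leaves one constant undetermined and then finds it from the trivial line bundle. The relation between the absolute torsion and the Conway polynomial follows by locating the zeros and poles of one rational function and taking one limit. The formula for this relation in the arXiv version of their paper lacks a factor, and we prove the corrected formula.
\endabstract
\endtopmatter

\document

\heading{\bf \S 1. Euler structures and their torsion}\endheading

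The paper \cite{FT1} has two principal results: the phase formula (Theorem 2.3 there) and the computation of the absolute torsion of a 0-surgery (Theorem 4.3 there). They are treated in \S 2 and \S 3 below. This section collects the definitions, which come from \cite{T1}, \cite{T2}, \cite{FT1} and \cite{FT2}. No theorem of those papers enters our proofs.

Throughout, $X$ is a closed connected oriented PL manifold of odd dimension $m=2r+1$, with an arbitrary PL triangulation $\rho$, and $F$ is a flat complex vector bundle of rank $n$ over $X$. The determinant of its monodromy is a homomorphism $\det_F:H_1(X)\to\C^*$. We write $H_1(X)$ additively.

\subheading{1.1. Torsion of a complex} For two bases $u,v$ of a vector space, $[u/v]$ is the determinant of the matrix expressing $u$ through $v$. Let $C=(C_m\to\dots\to C_0)$ be a chain complex, with bases $c_q$ of $C_q$ and cycles $h_q$ representing bases of $H_q(C)$. The letter $h$ also denotes the resulting generator of the line $\det H_*(C)=\bigotimes_q(\det H_q(C))^{(-1)^q}$. Take lists $b_q\subset C_q$ such that $db_q$ is a basis of $dC_q$, and put
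$$[c:h]=\prod_q\,[db_{q+1},h_q,b_q/c_q]^{(-1)^{q+1}}.\tag1-1$$
Let $\alpha_q=\sum_{j\le q}\dim C_j$ and $\beta_q=\sum_{j\le q}\dim H_j(C)$, and set $N=\sum_q\alpha_q\beta_q$. The torsion of $(C,c)$ is $(-1)^N[c:h]\,h$. Counting dimensions gives
$$\dim dC_{q+1}\equiv\alpha_q+\beta_q\pmod 2.\tag1-2$$

\subheading{1.2. Euler structures} Join a base point of $X$ to the barycenter $\hat\sigma$ of each simplex $\sigma$ by a path $\gamma_\sigma$. An Euler structure is the class, modulo boundaries, of a chain $\xi=\sum_\sigma(-1)^{|\sigma|}\gamma_\sigma$, where $|\sigma|=\dim\sigma$. The group $H_1(X)$ acts freely and transitively on these classes. For a face $\sigma$ of a simplex $\theta$, let $\langle\sigma,\theta\rangle$ be the segment from $\hat\sigma$ to $\hat\theta$. The characteristic class of $\xi$ is
$$c(\xi)=[2\xi-W]\in H_1(X),\qquad W=\sum_{\sigma<\theta}(-1)^{|\sigma|+|\theta|}\langle\sigma,\theta\rangle.\tag1-3$$

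Fix a basis $e$ of the fiber of $F$ at the base point. Transport along $\gamma_\sigma$ gives a basis $e_\sigma$ of flat sections near $\hat\sigma$. Once the simplices are oriented and ordered, the chains $\sigma\otimes e_\sigma$ form a basis $c$ of $C_*(\rho;F)$. Its torsion is
$$\tau(X,\xi;F)\in\det H_*(X;F).$$
For odd $n$ it is defined up to sign. A homological orientation $\eta$, that is, an orientation of $\det H_*(X;\R)$, fixes this sign. Namely, let $\varepsilon=\pm1$ be the sign, relative to $\eta$, of the torsion of $C_*(\rho;\R)$ based by the same simplices. Then $\tau(X,\eta,\xi;F)$ is $\varepsilon^n$ times the torsion of $c$.

\subheading{1.3. The intersection pairing} Suppose that $F$ has a flat Hermitian metric. Let $\rho^*$ be the dual cell decomposition, its cells oriented so that $\sigma\cdot\sigma^*=1$. Pair $C_q(\rho;F)$ with $C_{m-q}(\rho^*;F)$ by setting $(\sigma\otimes f)\cdot(\theta^*\otimes g)$ equal to the scalar product of $f$ and $g$ at $\hat\sigma$ if $\theta=\sigma$, and to $0$ otherwise. We use two classical facts, see \cite{ST, Chapter X} and \cite{S}. On chains,
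$$u\cdot dv=(-1)^{|u|}\,du\cdot v.\tag1-4$$
On homology one obtains the nondegenerate intersection pairing, which satisfies $u\cdot v=(-1)^{q(m-q)}\,\overline{v\cdot u}$. Since $m$ is odd, this pairing is Hermitian.

\subheading{1.4. The canonical involution} Let $h\in\det H_*(X;F)$ come from a homogeneous basis, and let $h^\vee$ come from the basis dual to it under the intersection pairing. The canonical involution is the anti-linear map of $\det H_*(X;F)$ given by
$$\bar h=(-1)^{n(r+1)s\chi(X)+s(F)}\,h^\vee,\qquad s(F)=\sum_{q=1}^m\beta_{q-1}\beta_q+\sum_{j=0}^r\beta_{2j}.\tag1-5$$
Here $\beta_q$ refers to $H_*(X;F)$, and $s\chi(X)=\sum_j\dim H_{2j}(X;\R)$ is the semi-characteristic. This is formula (2-3) of \cite{FT1}, with the duality operator written out.

Elements fixed by the involution are called real. The phase $\bold{Ph}(\tau)\in\R/\pi\Z$ of $\tau\ne0$ is the angle $\phi$ for which $e^{-i\phi}\tau$ is real. Equivalently, $\bar\tau=e^{-2i\phi}\tau$.

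\heading{\bf \S 2. The phase formula}\endheading

In this section $F$ carries a flat Hermitian metric. It may have any rank and need not be acyclic.

\proclaim{2.1. Theorem (Farber and Turaev)} For every Euler structure $\xi$, the torsion $\tau=\tau(X,\xi;F)$ satisfies $\bar\tau=\det_F(c(\xi))^{-1}\tau$. Consequently
$$\bold{Ph}(\tau)=\tfrac12\arg{\det}_F(c(\xi))\mod\pi\Z.\tag2-1$$
\endproclaim

In \cite{FT1} this is deduced from the duality theorem \cite{FT2, Theorem 7.2}. That theorem rests on the subdivision invariance of the sign-refined torsion, on the sign calculation in \cite{T1, Appendix, Lemma 7}, and on the description of the dual Euler structure in \cite{T2, Lemma B.2.3}. The later treatment of the acyclic case in \cite{FKK} appeals to the same sign calculation.

We keep the classical idea of comparing $\rho$ with $\rho^*$, as in Milnor's duality theorem \cite{M1}, but avoid these three ingredients. The ratio $\bar\tau/\tau$ does not change when $\tau$ is replaced by $-\tau$, so we are free to use the most convenient sign convention. Invariance under subdivision will be needed only up to an unspecified constant. Finally, $\rho$ and $\rho^*$ will be compared on the cubes $\sigma^*\cap\theta$, which correspond to the terms of $W$. These cubes are classical; the pairs $\sigma\le\theta$ also index Zeeman's double complex \cite{Z}.

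\subheading{2.2. A convenient sign for the torsion} Following Whitehead \cite{W}, we collect all even degrees into $C_+$ and all odd degrees into $C_-$. Let $c_\pm$ be bases of $C_\pm$, and let $h_\pm$ be cycles representing bases of the even and odd homology. Choose lists $x\subset C_-$ and $y\subset C_+$ such that $dx$ and $dy$ are bases of $dC_-$ and $dC_+$. All vectors are taken homogeneous. Set
$$T(c,h)=\frac{[h_-,\,x,\,dy\,/c_-]}{[h_+,\,dx,\,y\,/c_+]}.\tag2-2$$
Another choice of $x$, of $y$ or of the representing cycles multiplies numerator and denominator by the same number. Sorting the vectors by degree shows that $T(c,h)=\pm[c:h]$.

In the next lemma $Y'$ is a subdivision of a finite regular cell complex $Y$, and the cells of both are oriented and ordered. The carrier of a cell of $Y'$ is the smallest cell of $Y$ containing it. Choose a basis $e_\sigma$ of flat sections of $F$ over each closed cell $\sigma$ of $Y$. Let $c$ consist of the chains $\sigma\otimes e_\sigma$, and let $c'$ consist of the chains $\sigma'\otimes e_\sigma$, where $\sigma'$ is a cell of $Y'$ with carrier $\sigma$.

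\proclaim{2.3. Lemma (Subdivision)} There is a constant $\kappa\ne0$, independent of $F$, of the $e_\sigma$ and of $h$, such that $T(c',h)=\kappa^n\,T(c,h)$.
\endproclaim

\demo{Proof} Consider the real chain complex of the subdivided pair $(\sigma,\partial\sigma)$. Its homology is spanned by $\sigma$. Hence it has a basis consisting of $\sigma$, some homogeneous chains $w$, and their relative boundaries $d_0w$. Collect the chains $w\otimes e_\sigma$, for all $\sigma$, into a list $u$ of odd chains and a list $v$ of even chains.

Modulo chains whose carriers have lower dimension, $d(w\otimes e_\sigma)$ equals $d_0w\otimes e_\sigma$. Consider the matrix expressing $(c_-,u,dv)$ through $c'_-$, and sort its $n\times n$ blocks by the dimension of the carrier. It becomes block triangular, with diagonal part $A\otimes I_n$, where $A$ is invertible and independent of $F$ and the $e_\sigma$. The sorting contributes the $n$-th power of a fixed sign. The same applies in even degrees. Thus
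$$[c_-,u,dv/c'_-]=\kappa_-^n,\qquad[c_+,du,v/c'_+]=\kappa_+^n$$
with nonzero constants $\kappa_\pm$.

In particular, $C_*(Y';F)$ is the direct sum of $C_*(Y;F)$ and the acyclic complex with basis $u,v,du,dv$. So we may compute $T(c',h)$ with the lists $(x,u)$ and $(y,v)$. Moving $u$ past $dy$ produces the same sign as moving $du$ past $y$. Therefore
$$T(c',h)=\frac{[h_-,x,dy,u,dv/c'_-]}{[h_+,dx,y,du,v/c'_+]}=(\kappa_-/\kappa_+)^n\,T(c,h).\qed$$
\enddemo

Return to $X$, and take the basis $e$ of 1.2 orthonormal. The chains $\sigma^*\otimes e_\sigma$ form a basis $c^*$ of $C_*(\rho^*;F)$, and $c^*_\pm$ is dual to $c_\mp$. Choose a homogeneous basis $h_-$ of the odd homology, and let $h_+$ be the dual basis of the even homology. The intersection pairing is Hermitian, so $h_-$ is in turn dual to $h_+$. Thus $h^\vee=h$. Write $\nu(F)$ for the rank of $d:C_-(\rho;F)\to C_+(\rho;F)$.

\proclaim{2.4. Lemma (Duality)} $T(c^*,h)=(-1)^{\nu(F)}\,\overline{T(c,h)}$.
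\endproclaim

\demo{Proof} In $C_*(\rho^*;F)$, let $(h'_+,x',y')$ be the basis of the even part dual to $(h_-,x,dy)$. Let $(h'_-,x'',y'')$ be the basis of the odd part dual to $(h_+,dx,y)$. By (1-4),
$$dh'_\pm=0,\qquad dx''=-x',\qquad dy'=y''.$$
The classes of $h'_\pm$ are dual to those of $h_\mp$, so they are the classes of $h_\pm$. We compute $T(c^*,h)$ with the lists $x''$ and $y'$. As $x'$ has $\nu(F)$ members,
$$T(c^*,h)=(-1)^{\nu(F)}\,\frac{[h'_-,x'',y''/c^*_-]}{[h'_+,x',y'/c^*_+]}.$$
Passing to dual bases replaces a determinant by its conjugate inverse. So this fraction is the conjugate of (2-2). \qed
\enddemo

\demo{Proof of Theorem 2.1} Put $T=T(c,h)$, so that $\tau=\pm Th$. We compute first $\overline T$ and then $\bar h$.

For $\sigma\le\theta$, the set $\sigma^*\cap\theta$ is a cube of dimension $|\theta|-|\sigma|$ containing the segment $\langle\sigma,\theta\rangle$. These cubes form a common subdivision of $\rho$ and $\rho^*$, the two carriers being $\theta$ and $\sigma^*$. Its chain complex has a basis $c'$ which uses $e_\theta$ on $\sigma^*\cap\theta$, and a basis $c''$ which uses $e_\sigma$. On this cube, $[e_\sigma/e_\theta]$ is the value of $\det_F$ on the loop $\gamma_\sigma+\langle\sigma,\theta\rangle-\gamma_\theta$.

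A closed simplex and a closed dual cell have Euler characteristic 1. Hence $\sum_{\sigma\le\theta}(-1)^{|\sigma|}=1$ for fixed $\theta$, and $\sum_{\theta\ge\sigma}(-1)^{|\theta|}=(-1)^m=-1$ for fixed $\sigma$. The alternating sum of our loops is therefore
$$\sum_{\sigma\le\theta}(-1)^{|\theta|-|\sigma|}\bigl(\gamma_\sigma+\langle\sigma,\theta\rangle-\gamma_\theta\bigr)=-\xi+W-\xi,$$
which represents $-c(\xi)$. It follows that $T(c'',h)=\det_F(c(\xi))^{-1}T(c',h)$. Applying Lemma 2.3 to both sides, and then Lemma 2.4, we get
$$(-1)^{\nu(F)}\,\overline T=\kappa^n\,{\det}_F(c(\xi))^{-1}\,T,$$
where $\kappa$ does not depend on $F$. For the trivial line bundle $\C$ all bases can be chosen real. Then $T$ is real and nonzero, which forces $\kappa=(-1)^{\nu(\C)}$. So, for every $F$,
$$\overline T=(-1)^{\nu(F)+n\nu(\C)}\,{\det}_F(c(\xi))^{-1}\,T.\tag2-3$$

It remains to recognize the same sign in (1-5). We compute modulo 2. The symmetry of the Betti numbers of $F$ gives $\beta_q\equiv\beta_{m-1-q}$, where $\beta_{-1}=0$. So the terms $q$ and $m-q$ of $\sum_{q=0}^m\beta_{q-1}\beta_q$ cancel, leaving $s(F)\equiv\sum_j\beta_{2j}$. In this last sum the terms $j$ and $r-j$ cancel, leaving $(r+1)\beta_r$. For the trivial bundle $\beta_r=s\chi(X)$, whence $s(\C)\equiv(r+1)s\chi(X)$.

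By (1-2) we have $\nu(F)\equiv\sum_j\alpha_{2j}+s(F)$. The numbers $\alpha_q$ for $F$ are $n$ times those for $\C$. Therefore
$$\nu(F)+n\nu(\C)\equiv s(F)+n\,s(\C)\equiv s(F)+n(r+1)s\chi(X).$$
Since $h^\vee=h$, formula (1-5) becomes
$$\bar h=(-1)^{\nu(F)+n\nu(\C)}\,h.\tag2-4$$
The product of (2-3) and (2-4) is the required identity. \qed
\enddemo

\subheading{2.5. Remark} The proof also justifies the definitions in 1.4. The map (1-5) is an involution by (2-4). It is independent of the metric, because $\tau$ and $\det_F(c(\xi))$ are. For acyclic $F$ it equals complex conjugation multiplied by $(-1)^{n(r+1)s\chi(X)}$. This sign, omitted in \cite{FT1, Lemma 2.2(C)}, is $+1$ when $m\equiv3\pmod4$.

\heading{\bf \S 3. The absolute torsion of a 0-surgery}\endheading

We now apply Theorem 2.1 to knots. It determines the power of the variable in the torsion, and a limit at the trivial bundle determines the sign.

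\subheading{3.1. Absolute torsion} An Euler structure is called canonical if $c(\xi)=0$. The canonical homological orientation $\eta$ is given by arbitrary bases $h_q$ of $H_q(X;\R)$ for $q\le r$, together with the bases $h_{m-q}$ dual to them under intersection numbers. The absolute torsion of \cite{FT1} is
$$\T(F)=\tau(X,\eta,\xi;F),\qquad\xi\text{ canonical},$$
when such $\xi$ exist and all give the same value. Theorem 2.1 shows at once that $\T(F)$ is real if $F$ has a flat Hermitian metric.

\subheading{3.2. Knots} Let $X$ be the result of 0-surgery on an oriented knot $K\subset S^3$. It has the integral homology of $S^1\times S^2$, and the meridian $\mu$ generates $H_1(X)$. For $a\in\C^*$, let $F_a$ be the flat line bundle with monodromy $a$ along $\mu$.

Let $S$ be a Seifert surface of $K$, of genus $g$, with Seifert matrix $V$. We use the standard description of the Conway polynomial (\cite{K}, \cite{L, Chapter 8}): $\nabla_K(z)$ belongs to $1+z^2\Z[z^2]$, and
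$$\nabla_K(t^{1/2}-t^{-1/2})=t^{-g}\Delta(t),\qquad\Delta(t)=\det(tV-V^T).\tag3-1$$
Here $\Delta$ is the Alexander polynomial.

\proclaim{3.3. Theorem} The manifold $X$ has exactly one canonical Euler structure. If $a\ne1$ and $\Delta(a)\ne0$, then $F_a$ is acyclic and
$$\T(F_a)=\frac{\nabla_K(z)}{z^2},\qquad z=a^{1/2}-a^{-1/2}.\tag3-2$$
In particular, the absolute torsion and the Conway polynomial determine each other.
\endproclaim

Formula (4-2) in the arXiv version of \cite{FT1} has no denominator, and in that form it is false. For the unknot it would give $\T(F_a)=1$, whereas the four-cell decomposition of $S^1\times S^2$ gives $\pm a^k(a-1)^{-2}$. The slip is in formula (4-3) there, where $(t-t^{-1})^{-1}$ should be $t-t^{-1}$.

We claim no novelty for (3-2) itself; general surgery formulas for the refined torsion are given in \cite{T3}. The argument of \cite{FT1} uses the construction of $\nabla_K$ as a sign-refined torsion and the sign-refined multiplicativity theorem, both from \cite{T1}, as well as duality. The proof below needs neither result of \cite{T1}. Its first step is Milnor's computation of torsion by orders of modules, see \cite{M1}, \cite{M2}. Its second step is in the spirit of Turaev's formulas for the leading term of the torsion \cite{T4}.

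\demo{Proof} Take any Euler structure $\xi$ and write $\tau(a)=\tau(X,\eta,\xi;F_a)$. Let $\tilde X$ be the infinite cyclic cover of $X$, with deck transformation $t$ corresponding to $\mu$, and let $\Lambda=\C[t,t^{-1}]$. The paths $\gamma_\sigma$ select lifts of the simplices. These form a $\Lambda$-basis $c$ of $C_*(\tilde X;\C)$, and the substitution $t=a$ yields the based complex $C_*(\rho;F_a)$ of 1.2. In the acyclic case $N=0$, so $\tau(a)=\varepsilon\,[c:1]$, with $\varepsilon$ as in 1.2.

{\it Step 1: zeros and poles.} Cap off $S$ to a closed surface $\Sigma\subset X$, oriented so that $\mu\cdot\Sigma=1$. Cutting $X$ along $\Sigma$ gives a manifold $M$. It is the exterior of $S$ in $S^3$, with a 2-handle attached along the null-homologous curve $\partial S$. So the two boundary inclusions $i_\pm:\Sigma\to M$ induce one and the same isomorphism on $H_0$, and likewise on $H_2$. On $H_1$ they have matrices $V$ and $V^T$, in bases related by Alexander duality.

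In the Mayer--Vietoris sequence of $\tilde X=\bigcup_jt^jM$, the maps
$$ti_--i_+:H_q(\Sigma)\otimes\Lambda\to H_q(M)\otimes\Lambda,\qquad q=0,1,2,$$
thus have determinants $t-1$, $\Delta(t)$, $t-1$. They are injective, and their cokernels are the modules $H_q(\tilde X;\C)$. These modules therefore have orders $t-1$, $\Delta(t)$, $t-1$, while $H_3(\tilde X;\C)=0$.

Since $\Lambda$ is a principal ideal domain, the cycles in $C_q(\tilde X;\C)$ have a free complement. Let $b_q$ be a basis of it. Up to a unit, $[db_{q+1},b_q/c_q]$ is the determinant of the inclusion of the boundaries into the cycles, which is the order of $H_q(\tilde X;\C)$. By hypothesis, none of these orders vanishes at $t=a$. So $F_a$ is acyclic, and we may substitute $t=a$ in (1-1). The units of $\Lambda$ are the nonzero monomials, and $(a-1)^2=az^2$. With (3-1) we obtain
$$\tau(a)=\lambda\,a^k\,\nabla_K(z)/z^2,\tag3-3$$
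where $\lambda\in\C^*$ and $k\in\Z$ do not depend on $a$.

{\it Step 2: $\lambda=1$.} In $\tilde X$ take a point $h_0$, the lift $h_1$ of $\mu$ starting there, a lift $h_2$ of $\Sigma$, and the copy $h_3$ of $M$ lying between $h_2$ and $th_2$. Then
$$dh_1=(t-1)h_0,\qquad dh_2=0,\qquad dh_3=(t-1)h_2.$$
After applying an equivariant chain equivalence from singular to simplicial chains, we may assume that the $h_q$ are integral simplicial chains. At $t=1$ they represent a basis $h$ of $H_*(X;\Z)$ which defines $\eta$.

As this homology is free, there are integral lists $b_q$ such that $(db_{q+1},h_q,b_q)$ is a basis of $C_q(\rho;\Z)$ for each $q$. So the number $[c:h]$ of the real complex is $\pm1$, and $\varepsilon=(-1)^N[c:h]$. Here $(\beta_0,\dots,\beta_3)\equiv(1,0,1,0)$. By (1-2),
$$N\equiv\alpha_0+\alpha_2\equiv|b_1|+|b_3|\pmod2,$$
where $|b_q|$ is the length of the list.

Lift the $b_q$ to $\tilde X$ and put $t=a$, with $a\ne1$ close to 1. We compute $[c:1]$ from the lists $(h_1,b_1)$, $b_2$, $(h_3,b_3)$. The four bases in (1-1) are then
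$$\bigl((a-1)h_0,\,db_1\bigr),\quad(db_2,\,h_1,\,b_1),\quad\bigl((a-1)h_2,\,db_3,\,b_2\bigr),\quad(h_3,\,b_3).$$
Remove the two factors $a-1$ and let $a\to1$. We recover the integral bases above, except that $h_0$ precedes $db_1$ and $h_2$ precedes $db_3$. Hence
$$\lim_{a\to1}(a-1)^2\tau(a)=\varepsilon\,(-1)^{|b_1|+|b_3|}\,[c:h]=\varepsilon^2=1.$$
By (3-3) the same limit is $\lambda\nabla_K(0)=\lambda$.

{\it Step 3: the exponent.} Let $|a|=1$. Then $F_a$ has a flat Hermitian metric, and $z^2=a-2+a^{-1}$ is real. By (3-3), $\overline{\tau(a)}=a^{-2k}\tau(a)$. Since $m=3$, the canonical involution is complex conjugation. Theorem 2.1 now gives $\det_{F_a}(c(\xi))=a^{2k}$ for infinitely many $a$, so that $c(\xi)=2k\mu$.

By (1-3), adding $j\mu$ to $\xi$ adds $2j\mu$ to $c(\xi)$. Thus exactly one Euler structure is canonical. For that structure $k=0$, and (3-3) becomes (3-2). \qed
\enddemo

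\Refs
\widestnumber\key{FKK}

\ref\key FKK\by S. Friedl, T. Kim and T. Kitayama\paper Poincar\'e duality and degrees of twisted Alexander polynomials\paperinfo arXiv:1107.3002\endref

\ref\key FT1\by M. Farber and V. Turaev\paper Absolute torsion\paperinfo arXiv:math/9810029; Contemp. Math. 231 (1999). Numbering follows the arXiv version\endref

\ref\key FT2\by M. Farber and V. Turaev\paper Poincar\'e--Reidemeister metric, Euler structures, and torsion\paperinfo arXiv:math/9803137\endref

\ref\key K\by L. H. Kauffman\paper The Conway polynomial\jour Topology\vol 20\yr 1981\pages 101--108\endref

\ref\key L\by W. B. R. Lickorish\book An introduction to knot theory\publ Springer\yr 1997\endref

\ref\key M1\by J. Milnor\paper A duality theorem for Reidemeister torsion\jour Ann. of Math.\vol 76\yr 1962\pages 137--147\endref

\ref\key M2\by J. Milnor\paper Infinite cyclic coverings\inbook Conference on the Topology of Manifolds\publ Prindle, Weber and Schmidt\yr 1968\pages 115--133\endref

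\ref\key S\by N. E. Steenrod\paper Homology with local coefficients\jour Ann. of Math.\vol 44\yr 1943\pages 610--627\endref

\ref\key ST\by H. Seifert and W. Threlfall\book A textbook of topology\publ Academic Press\yr 1980\endref

\ref\key T1\by V. Turaev\paper Reidemeister torsion in knot theory\jour Russian Math. Surveys\vol 41:1\yr 1986\pages 119--182\endref

\ref\key T2\by V. Turaev\paper Euler structures, nonsingular vector fields, and torsions of Reidemeister type\jour Math. USSR Izvestiya\vol 34\yr 1990\pages 627--662\endref

\ref\key T3\by V. Turaev\paper Surgery formula for torsions and Seiberg--Witten invariants of 3-manifolds\paperinfo arXiv:math/0101108\endref

\ref\key T4\by V. Turaev\book Torsions of 3-dimensional manifolds\publ Birkh\"auser\yr 2002\endref

\ref\key W\by J. H. C. Whitehead\paper Simple homotopy types\jour Amer. J. Math.\vol 72\yr 1950\pages 1--57\endref

\ref\key Z\by E. C. Zeeman\paper Dihomology III. A generalization of the Poincar\'e duality for manifolds\jour Proc. London Math. Soc.\vol 13\yr 1963\pages 155--183\endref

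\endRefs
\enddocument
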